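\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Pbar}{\overline{P}}
\DeclareMathOperator{\MOM}{MOM}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Regularized minmax median-of-means: a proof at one scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
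\maketitle

\begin{abstract}
We give a short proof of the main theorem of Lecu\'e and Lerasle on regularized
minmax median-of-means estimators for least-squares regression with heavy tails
and outliers. The proof uses one localized set and one random event. A single
inequality on this event gives the two estimation bounds and the excess risk
bound. The estimator and all the constants in the hypotheses are unchanged, and
the only outside tools are symmetrization, contraction and the bounded
differences inequality. The conclusion is slightly stronger than the original
one: the rate $r(2\rho_K)$ becomes $r(\rho_K)$, and the probability of failure
drops from $4e^{-7K/9216}$ to $e^{-K/50}$.
\end{abstract}

\section{Introduction}

Large datasets are rarely clean. Some records are wrong, others come from
heavy-tailed distributions, and one such record can ruin a least-squares
estimator, penalized or not. Median-of-means (MOM) estimators
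\cite{NY,JVV,AMS} deal with both problems by averaging over blocks of data and
taking a median of the averages. They are now a standard tool in learning
theory, but their analysis in high dimension has remained long. This note
shortens the proof of one of the central results.

\subsection{MOM in regression: state of the art}

Lugosi and Mendelson \cite{LMtour,LMreg} obtained subgaussian performance in
heavy-tailed regression by means of tournaments between MOM tests. Lecu\'e and
Lerasle first aggregated such tests in the manner of Le Cam \cite{LLcam}. In
\cite{LL}, they inserted them in a minmax problem of the kind considered in
\cite{AC,BBS}. Their main result, \cite[Theorem~1]{LL}, bounds the error of the
regularized minmax MOM estimator in the regularization norm, in $L^2$ and in
excess risk. It allows arbitrary outliers, and the other data need not be
identically distributed. (All numbered references to \cite{LL} are to the arXiv
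version of November 2017.)

The proof in \cite{LL} has six lemmas. A quadratic process and a multiplier
process are controlled separately, each at two radii, which gives four events.
These controls are combined through inequalities between quartiles. The class is
cut into three regions for each radius, and a further argument gives the excess
risk.

Later works extend this scheme. Lerasle \cite[Chapter~5]{Ler} isolates its
radial step as a homogeneity lemma. Chinot, Lecu\'e and Lerasle \cite{CLL} base
that step on convexity of the loss. They treat Lipschitz losses, which excludes
the square loss, and their bounds involve the complexity at a doubled radius.
Lecu\'e and Neirac \cite{LN} treat linear losses. Finocchio, Derumigny and
Proksch \cite{FDP} return to the square loss with an unknown noise level, again
with several events and a partition of the class.

\subsection{Contributions}

\subsubsection{One set, one event, one inequality}

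Let $\rho_K$ be the radius attached to the number $K$ of blocks, and let
$r(\rho_K)$ be the corresponding rate. We localize once, on the set $S$ of
increments $h=f-f^*$ such that
\[
\norm{h}\leqslant 2\rho_K\qquad\text{and}\qquad \norm{h}_{L^2_P}\leqslant r(\rho_K).
\]
Only the first radius is doubled. The set $S$ is wide enough for the penalty to
exclude everything beyond it, and it still lies in twice the set localized at
$(\rho_K,r(\rho_K))$. The complexity at radius $2\rho_K$ is therefore never
needed.

On $S$ we count the blocks where either of the two processes deviates, and we
apply one concentration inequality to this count. On the other blocks, which
form a majority, the penalized excess loss satisfies the lower bound
\eqref{eq:key} below. All three conclusions are read from that bound. There is
no second scale, no three-region partition, no smoothing of indicators and no
calculus of quantiles.

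\subsubsection{What is borrowed}

The sparsity equation, and the subgradient inequality used with it, are due to
Lecu\'e and Mendelson \cite{LecM}. Bounding a number of bad blocks by a sum of
block deviations, and concentrating the number itself, is a device of Lugosi and
Mendelson \cite{LMmean}; see also Hopkins \cite{Hop}. Bounding the quadratic term
from below through block means of $|h|$, and comparing the criterion of the
estimator with that of the oracle, are as in \cite{LL}. The extension along rays
is the homogeneity argument of \cite{LecM,LL,CLL,Ler}. Our contribution is the
reduction to the single set $S$ and to the single inequality \eqref{eq:key}. No
result of these papers is used without proof.

\medskip

Section~\ref{sec:setting} defines the estimator and Section~\ref{sec:results}
states the results. The proofs are in Section~\ref{sec:proofs}.
Appendix~\ref{sec:app} clarifies a point about the sparsity equation that
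matters when reading the statement in \cite{LL}.

\section{Setting}\label{sec:setting}

Let $(X,Y)$ have law $P$ on $\cX\times\R$, with $\E Y^2<\infty$. Let
$F\subset L^2_P$ be a convex class of functions on $\cX$, and let $\norm{\cdot}$
be a norm on its span $E$. We write $Qg$ or $Q[g]$ for the integral of $g$
under $Q$, and $\norm{\cdot}_2$ for the norm of $L^2_P$. The loss of $f$ is
$\ell_f(x,y)=(y-f(x))^2$, its risk is $R(f)=P\ell_f$, and the oracle $f^*$ is a
minimizer of $R$ over $F$. Put $\zeta(x,y)=y-f^*(x)$ and $G=F-f^*$. For $h\in G$,
\begin{equation}\label{eq:basic}
\ell_{f^*+h}-\ell_{f^*}=h^2-2\zeta h\qquad\text{and}\qquad P[\zeta h]\leqslant0.
\end{equation}
The inequality follows by letting $t\downarrow0$ in $R(f^*+th)\geqslant R(f^*)$.
As usual, the suprema below are assumed to be measurable.

\subsection{MOM estimator}

The data are $(X_i,Y_i)_{i\in[N]}$, where $[N]=\{1,\dots,N\}$. Let $K$ divide
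$N$, split $[N]$ into blocks $B_1,\dots,B_K$ of size $N/K$, and set
$P_{B_k}g=(K/N)\sum_{i\in B_k}g(X_i,Y_i)$. A median of $K$ numbers is a real $m$
such that at least $K/2$ of them are $\leqslant m$ and at least $K/2$ are
$\geqslant m$. We denote by $\MOM_K(g)$ a median of $P_{B_1}g,\dots,P_{B_K}g$.
If there are several, the choice is arbitrary.

\subsection{Minimaximization of MOM tests}

\begin{Definition}
For $\lambda\geqslant0$ and $f,g\in F$, let
\[
T_{K,\lambda}(g,f)=\MOM_K(\ell_f-\ell_g)+\lambda(\norm f-\norm g),
\qquad
\cC_{K,\lambda}(f)=\sup_{g\in F}T_{K,\lambda}(g,f).
\]
A minmax MOM estimator is any $\hat f_{K,\lambda}\in\argmin_{f\in F}\cC_{K,\lambda}(f)$.
\end{Definition}

\section{Assumptions and main results}\label{sec:results}

The set $[N]$ is the disjoint union of two fixed but unknown sets $\cO$ and
$\cI$. The outliers $(X_i,Y_i)_{i\in\cO}$ are arbitrary and may depend on the
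rest of the sample. The informative data $(X_i,Y_i)_{i\in\cI}$ are independent,
with laws $P_i$.

\subsection{Assumptions}

As in \cite{LL}, there are constants $\theta_{r0},\theta_m>0$ and
$\theta_0\geqslant1$ such that the following hold for all $h\in G$ and $i\in\cI$.

\begin{Assumption}\label{a:L2}
$P_ih^2\leqslant\theta_{r0}^2\norm h_2^2$.
\end{Assumption}

\begin{Assumption}\label{a:var}
$\var_{P_i}(\zeta h)\leqslant\theta_m^2\norm h_2^2$.
\end{Assumption}

\begin{Assumption}\label{a:L1}
$\norm h_2\leqslant\theta_0P_i|h|$.
\end{Assumption}

We also keep the numerical parameters of \cite{LL}:
\[
\eps=\frac1{833\,\theta_0^2},\qquad
\gamma_Q=\frac1{384\,\theta_0},\qquad
\gamma_M=\frac{\eps}{192}.
\]

\subsection{Complexity measures}

Let $G(\rho,r)=\{h\in G:\norm h\leqslant\rho,\ \norm h_2\leqslant r\}$. Since $G$
is convex and contains $0$,
\begin{equation}\label{eq:star}
G(t\rho,tr)\subset t\,G(\rho,r)\qquad\text{for all }t\geqslant1.
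\end{equation}
Throughout, the letter $\sigma$ denotes independent uniform signs, independent
of the data.

\begin{Definition}
Let $r_Q(\rho)$ and $r_M(\rho)$ be the infima of the $r>0$ that satisfy
\eqref{eq:rQ} and \eqref{eq:rM} respectively, for every $J\subset\cI$ with
$|J|\geqslant N/2$:
\begin{align}
\E\sup_{h\in G(\rho,r)}\Big|\sum_{i\in J}\sigma_ih(X_i)\Big|
&\leqslant\gamma_Q|J|\,r,\label{eq:rQ}\\
\E\sup_{h\in G(\rho,r)}\Big|\sum_{i\in J}\sigma_i\zeta(X_i,Y_i)h(X_i)\Big|
&\leqslant\gamma_M|J|\,r^2.\label{eq:rM}
\end{align}
We fix a continuous non-decreasing function $r(\cdot)\geqslant\max(r_Q,r_M)$.
\end{Definition}

By \eqref{eq:star}, each inequality remains true when $r$ is increased, so both
hold for all $r>r(\rho)$. Their left-hand sides are non-decreasing in $r$, so
they also hold at $r=r(\rho)$.

\subsection{The sparsity equation}

A subgradient of the norm at $v\in E$ is a linear form $z$ such that
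$\norm{v+h}\geqslant\norm v+z(h)$ for all $h\in E$. Let $\Gamma(\rho)$ be the set
of all subgradients at points $v$ with $\norm{v-f^*}\leqslant\rho/20$.

\begin{Definition}
A radius $\rho>0$ solves the sparsity equation if
\[
\sup_{z\in\Gamma(\rho)}z(h)\geqslant\frac{4\rho}5
\qquad\text{for every }h\in G\text{ with }\norm h=\rho\text{ and }\norm h_2\leqslant r(\rho).
\]
\end{Definition}

Following \cite[Section~3.3]{LL}, we write $\rho^*$ for a radius such that every
$\rho\geqslant\rho^*$ is a solution. Appendix~\ref{sec:app} comments on this
convention.

\subsection{Main results}

Given $K$, let $\rho_K>0$ and $\lambda$ be such that
\begin{equation}\label{eq:tuning}
r^2(\rho_K)=\frac{384\,\theta_m^2}{\eps^2}\,\frac KN,
\qquad
\lambda=\lambda_K=\frac{16\,\eps\,r^2(\rho_K)}{\rho_K},
\end{equation}
and write $r_K=r(\rho_K)$.

\begin{Theorem}\label{thm:main}
Grant Assumptions~\ref{a:L2}, \ref{a:var} and \ref{a:L1}, and let
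$8|\cO|\leqslant K\leqslant N/(96\,\theta_0^2\theta_{r0}^2)$. Suppose that
$\rho_K$ solves the sparsity equation and that
\begin{equation}\label{eq:bias}
(P_i-P)[\zeta h]\leqslant\eps r_K^2\qquad\text{for all }i\in\cI\text{ and }h\in G(\rho_K,r_K).
\end{equation}
Then, with probability at least $1-e^{-K/50}$, we have
$\cC_{K,\lambda}(f^*)\leqslant19\eps r_K^2$, and every $f\in F$ with
$\cC_{K,\lambda}(f)\leqslant19\eps r_K^2$ satisfies
\begin{equation}\label{eq:concl}
\norm{f-f^*}\leqslant2\rho_K,\qquad
\norm{f-f^*}_2\leqslant r_K,\qquad
R(f)\leqslant R(f^*)+(1+38\eps)r_K^2.
\end{equation}
In particular, \eqref{eq:concl} holds on this event for $f=\hat f_{K,\lambda}$.
\end{Theorem}

The theorem of Lecu\'e and Lerasle is the following consequence.

\begin{Corollary}[{\cite[Theorem~1]{LL}}]\label{cor:LL}
Grant Assumptions~\ref{a:L2}, \ref{a:var} and \ref{a:L1}. Let
$K^*=\lceil N\eps^2r^2(\rho^*)/(384\,\theta_m^2)\rceil$, let
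$\max(K^*,8|\cO|)\leqslant K\leqslant N/(96\,\theta_0^2\theta_{r0}^2)$, and take
$\rho_K\geqslant\rho^*$ and $\lambda$ as in \eqref{eq:tuning}. Suppose that, for
all $i\in\cI$, $\rho\in[\rho_K,2\rho_K]$ and $h\in G$ with $\norm h\leqslant\rho$,
\begin{equation}\label{eq:biasLL}
\big|(P_i-P)[\zeta h]\big|\leqslant
\eps\max\Big(r_M^2(\rho),\ \frac{384\,\theta_m^2}{\eps^2}\frac KN,\ \norm h_2^2\Big).
\end{equation}
Then, with probability larger than $1-4e^{-7K/9216}$,
\begin{gather*}
\|\hat f_{K,\lambda}-f^*\|\leqslant2\rho_K,\qquad
\|\hat f_{K,\lambda}-f^*\|_2\leqslant r(2\rho_K),\\
R(\hat f_{K,\lambda})\leqslant R(f^*)+(1+52\eps)r^2(2\rho_K).
\end{gather*}
\end{Corollary}

\begin{Remark}
Since $K\geqslant K^*$ gives $r(\rho_K)\geqslant r(\rho^*)$, the condition
$\rho_K\geqslant\rho^*$ only settles the choice of $\rho_K$ when $r(\cdot)$ is
flat at that level. The proof in \cite{LL} makes the same choice. The statement
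in \cite{LL} also asks that $N\geqslant384\,\theta_0^2\theta_{r0}^2$ and
$|\cO|\leqslant N/(768\,\theta_0^2)$, which we do not use.
\end{Remark}

\subsubsection{Adaptive choice of $K$}

Theorem~\ref{thm:main} applies to a whole sublevel set of the criterion, so
Lepski's method needs no further analysis. Let $\mathbb K$ be a set of divisors
of $N$ for which \eqref{eq:tuning} has a solution. For $L\in\mathbb K$, let
$\hat R_L=\{f\in F:\cC_{L,\lambda_L}(f)\leqslant19\eps r_L^2\}$. Let $\hat K$ be
the smallest $K\in\mathbb K$ for which $\bigcap_{L\geqslant K}\hat R_L$ is not
empty, and pick $\hat f$ in $\bigcap_{L\geqslant\hat K}\hat R_L$.

\begin{Corollary}\label{cor:adapt}
Let $K\in\mathbb K$, and suppose that the hypotheses of Theorem~\ref{thm:main}
hold for every $L\geqslant K$ in $\mathbb K$. With probability at least
$1-51e^{-K/50}$, the estimator $\hat f$ is well defined and satisfies
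\eqref{eq:concl}.
\end{Corollary}

\begin{Remark}
This is a variant of \cite[Theorem~2]{LL}, where the threshold has $18$ in place
of $19$. The loss involves $2\zeta h$, so the bias allowed by \eqref{eq:biasLL}
already costs $2\eps r_K^2$. The computation in \cite[Section~4.2]{LL} allots
this amount to the bias and the random fluctuation together, whereas we charge
them separately. This has no effect on Corollary~\ref{cor:LL}.
\end{Remark}

\section{Proofs}\label{sec:proofs}

We use three textbook inequalities.
\begin{itemize}
\item[(S)] \emph{Symmetrization.} If $U_1,\dots,U_n$ are independent integrable
processes, then
\[
\E\sup_h\sum_j\big(U_j(h)-\E U_j(h)\big)\leqslant2\,\E\sup_h\sum_j\sigma_jU_j(h).
\]
(Introduce an independent copy, insert the signs and split the supremum.)
\item[(C)] \emph{Contraction} \cite[Theorem~11.6]{BLM}. If $A\subset\R^n$ and
$\phi$ is $1$-Lipschitz with $\phi(0)=0$, then
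$\E\sup_{a\in A}\sum_j\sigma_j\phi(a_j)\leqslant\E\sup_{a\in A}\sum_j\sigma_ja_j$.
\item[(B)] \emph{Bounded differences} \cite[Theorem~6.2]{BLM}. Let $V$ be a
function of $n$ independent variables that moves by at most $1$ when one of them
is changed. Then $\mathbb P(V>\E V+x)\leqslant e^{-2x^2/n}$ for $x>0$.
\end{itemize}
Grant the hypotheses of Theorem~\ref{thm:main}, and set
\[
S=G(2\rho_K,r_K),\qquad\tau=\eps r_K^2.
\]
Then $\lambda\rho_K=16\tau$, and $S\subset2\,G(\rho_K,r_K)$ by \eqref{eq:star}.

\subsection{Bounding the number of bad blocks}

Let $\cK=\{k:B_k\subset\cI\}$, so that $|\cK|\geqslant K-|\cO|\geqslant7K/8$. For
$k\in\cK$, let $\Pbar_{B_k}=(K/N)\sum_{i\in B_k}P_i$. For $h\in S$, define
\[
g^1_h=\frac{2\zeta h}{\tau},\qquad
g^2_h=-\frac{\theta_0|h|}{r_K},\qquad
Z^j_k(h)=(P_{B_k}-\Pbar_{B_k})g^j_h\quad(j=1,2).
\]
We call $k\in\cK$ \emph{good for $h$} if $Z^1_k(h)\leqslant3/4$ and
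$Z^2_k(h)\leqslant3/4$, and \emph{bad for $h$} otherwise.

\begin{Lemma}\label{lem:blocks}
With probability at least $1-e^{-K/50}$, every $h\in S$ has more than $K/2$ good
blocks.
\end{Lemma}

\begin{proof}
The variables $Z^j_k(h)$ are centered. By Assumption~\ref{a:var} and
\eqref{eq:tuning}, and by Assumption~\ref{a:L2} and the upper bound on $K$,
\[
\var Z^1_k(h)\leqslant\frac KN\,\frac{4\theta_m^2r_K^2}{\tau^2}=\frac1{96},
\qquad
\var Z^2_k(h)\leqslant\frac KN\,\theta_0^2\theta_{r0}^2\leqslant\frac1{96}.
\]
Their positive parts therefore satisfy
$\E Z^j_k(h)_+=\frac12\E|Z^j_k(h)|\leqslant1/(2\sqrt{96})$.

Let $J=\bigcup_{k\in\cK}B_k$, which has at least $N/2$ elements, and let
$W_j=\E\sup_{h\in S}\sum_{i\in J}\sigma_ig^j_h(X_i,Y_i)$. Use the inclusion
$S\subset2\,G(\rho_K,r_K)$ with \eqref{eq:rM} for $W_1$, and with (C) and
\eqref{eq:rQ} for $W_2$. This gives
\[
W_1\leqslant\frac{4\gamma_M|J|r_K^2}{\tau}\leqslant\frac N{48},
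\qquad
W_2\leqslant2\theta_0\gamma_Q|J|\leqslant\frac N{192}.
\]
Now apply (S) to the blocks, and then (C) with $\phi(x)=x_+$:
\[
\E\sup_{h\in S}\sum_{k\in\cK}Z^j_k(h)_+
\leqslant\frac K{2\sqrt{96}}+2\,\E\sup_{h\in S}\sum_{k\in\cK}\sigma_kZ^j_k(h)
\leqslant\frac K{2\sqrt{96}}+\frac{4K}NW_j.
\]
The last step is (S) again, conditionally on $(\sigma_k)_k$, for the independent
processes $\sigma_kg^j_h(X_i,Y_i)$ with $i\in B_k$ and $k\in\cK$. The factors
$\sigma_k$ are absorbed by the new signs.

Let $V$ be the maximum over $h\in S$ of the number of blocks that are bad for
$h$. A bad block has $Z^1_k(h)_++Z^2_k(h)_+>3/4$, so
\[
\E V\leqslant\frac{4K}3\Big(\frac1{\sqrt{96}}+\frac1{12}+\frac1{48}\Big)<\frac{11K}{40}.
\]
The count $V$ is a function of at most $K$ independent blocks, each of which
moves it by at most $1$. By (B) with $x=K/10$, we have $V<3K/8$ with probability
at least $1-e^{-K/50}$. This leaves more than $7K/8-3K/8=K/2$ good blocks for
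every $h\in S$.
\end{proof}

\subsection{Bounding the penalty and the bias}

The two deterministic terms are handled together, through
\[
D(h)=\lambda\big(\norm{f^*+h}-\norm{f^*}\big)-2\max_{i\in\cI}\,(P_i-P)[\zeta h].
\]

\begin{Lemma}\label{lem:pen}
Let $h\in S$. Then $D(h)\geqslant-18\tau$, and $D(h)\geqslant20\tau$ if
$\norm h=2\rho_K$.
\end{Lemma}

\begin{proof}
Let $s=\norm h/\rho_K$. If $s\leqslant1$, the triangle inequality and
\eqref{eq:bias} give $D(h)\geqslant-16\tau-2\tau$.

If $s>1$, then $h/s$ belongs to $G(\rho_K,r_K)$ and has norm $\rho_K$, so both
\eqref{eq:bias} and the sparsity equation apply to it. Any $z\in\Gamma(\rho_K)$
is a subgradient at a point $v$ with $\norm{v-f^*}\leqslant\rho_K/20$, whence
\[
\norm{f^*+h}\geqslant\norm{v+h}-\frac{\rho_K}{20}
\geqslant\norm v+z(h)-\frac{\rho_K}{20}
\geqslant\norm{f^*}+s\,z(h/s)-\frac{\rho_K}{10}.
\]
Taking the supremum over $z$, we get
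$D(h)\geqslant16\tau\big(\frac{4s}5-\frac1{10}\big)-2s\tau=\frac{54s-8}5\,\tau$.
This is positive, and it equals $20\tau$ when $s=2$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

For $h\in G$ and $k\in[K]$, let
\[
\Phi_k(h)=P_{B_k}[h^2-2\zeta h]+\lambda\big(\norm{f^*+h}-\norm{f^*}\big),
\]
and let $\Phi(h)$ be the smallest median of these $K$ numbers, that is, the
$\lceil K/2\rceil$-th smallest of them. A lower bound valid for more than $K/2$
of the $\Phi_k(h)$ is valid for $\Phi(h)$. By \eqref{eq:basic}, both
$T_{K,\lambda}(f^*,f^*+h)$ and $-T_{K,\lambda}(f^*+h,f^*)$ are medians of the
same numbers. Hence
\begin{equation}\label{eq:crit}
\Phi(h)\leqslant\cC_{K,\lambda}(f^*+h)\qquad\text{and}\qquad
\cC_{K,\lambda}(f^*)\leqslant-\inf_G\Phi.
\end{equation}

Work on the event of Lemma~\ref{lem:blocks}. If $h\in S$ and $k$ is good for
$h$, writing $P_{B_k}=P+(\Pbar_{B_k}-P)+(P_{B_k}-\Pbar_{B_k})$ in the multiplier
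term gives
\begin{equation}\label{eq:key}
\Phi_k(h)\geqslant P_{B_k}h^2-2P[\zeta h]+D(h)-\tfrac34\tau.
\end{equation}
The first two terms on the right are non-negative, by \eqref{eq:basic}. With
Lemma~\ref{lem:pen}, we obtain
\begin{equation}\label{eq:in}
\Phi(h)\geqslant-2P[\zeta h]-19\tau\geqslant-19\tau\qquad\text{for all }h\in S.
\end{equation}

Suppose next that $h\in S$ saturates one of the two constraints defining $S$. If
$\norm h=2\rho_K$, the right-hand side of \eqref{eq:key} is at least
$20\tau-\frac34\tau>19\tau$. If $\norm h_2=r_K$, then Assumption~\ref{a:L1} and
$Z^2_k(h)\leqslant3/4$ give $P_{B_k}|h|\geqslant r_K/(4\theta_0)$. Thus
\[
P_{B_k}h^2\geqslant\frac{r_K^2}{16\,\theta_0^2}=\frac{833}{16}\,\tau>52\tau,
\]
and the right-hand side of \eqref{eq:key} exceeds $52\tau-19\tau>19\tau$. In both
cases, $\Phi(h)>19\tau$.

Any $h\in G\setminus S$ equals $tu$, where $t>1$ and $u\in S$ saturates a
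constraint. Each $\Phi_k$ is convex and vanishes at $0$, so
$\Phi_k(tu)\geqslant t\Phi_k(u)$ for all $k$, and hence
$\Phi(tu)\geqslant t\Phi(u)$. Therefore
\begin{equation}\label{eq:out}
\Phi(h)>19\tau\qquad\text{for all }h\in G\setminus S.
\end{equation}

By \eqref{eq:crit}, \eqref{eq:in} and \eqref{eq:out},
$\cC_{K,\lambda}(f^*)\leqslant19\tau$. Let $f=f^*+h\in F$ satisfy
$\cC_{K,\lambda}(f)\leqslant19\tau$, as $\hat f_{K,\lambda}$ then does. By
\eqref{eq:crit}, $\Phi(h)\leqslant19\tau$. So \eqref{eq:out} forces $h\in S$,
which gives the first two bounds in \eqref{eq:concl}. Finally, \eqref{eq:in}
yields $-2P[\zeta h]\leqslant38\tau$, and
\[
R(f)-R(f^*)=\norm h_2^2-2P[\zeta h]\leqslant(1+38\eps)r_K^2.
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proofs of Corollaries~\ref{cor:LL} and \ref{cor:adapt}}

In Corollary~\ref{cor:LL}, the radius $\rho_K\geqslant\rho^*$ solves the sparsity
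equation. For $\rho=\rho_K$ and $h\in G(\rho_K,r_K)$, the maximum in
\eqref{eq:biasLL} equals $r_K^2$, so \eqref{eq:bias} holds. Theorem~\ref{thm:main}
applies, and it remains to note that $r_K\leqslant r(2\rho_K)$, $38<52$ and
$1/50>7/9216$.\qed

\medskip

For Corollary~\ref{cor:adapt}, the events of Theorem~\ref{thm:main} hold for all
$L\geqslant K$ in $\mathbb K$, except with probability at most
$\sum_{L\geqslant K}e^{-L/50}\leqslant51e^{-K/50}$. When they hold, $f^*$ lies in
$\bigcap_{L\geqslant K}\hat R_L$. Hence $\hat K\leqslant K$, so
$\hat f\in\hat R_K$, and \eqref{eq:concl} follows.\qed

\appendix

\section{Solutions of the sparsity equation}\label{sec:app}

This appendix is not used in the proofs. It is asserted in
\cite[Section~3.3]{LL} that every radius larger than a solution of the sparsity
equation is again a solution, and the proof given there applies this to
$\rho_K$.

The assertion is correct when $r(\rho)/\rho$ is non-increasing. Indeed, let
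$\rho$ be a solution and $t\geqslant1$. If $h\in G$ satisfies $\norm h=t\rho$ and
$\norm h_2\leqslant r(t\rho)\leqslant t\,r(\rho)$, the equation at $\rho$ applies
to $h/t$. Since $\Gamma(\rho)\subset\Gamma(t\rho)$, the radius $t\rho$ is a
solution. This covers the choice $r=\max(r_Q,r_M)$, because \eqref{eq:star} gives
$r_Q(t\rho)\leqslant t\,r_Q(\rho)$ and $r_M(t\rho)\leqslant t\,r_M(\rho)$.

For an arbitrary upper bound $r(\cdot)$, the property has to be part of the
meaning of $\rho^*$, since Corollary~\ref{cor:LL} is false otherwise. To see
this, let $F$ consist of the constants, with $\norm f=|f|$, and let the $Y_i$ be
i.i.d.\ uniform on $\{0,2\}$, with no outliers and $P_i=P$. Then $f^*=1$ and
$\theta_0=\theta_{r0}=\theta_m=1$. Take $N=96K$ with $K$ large. The left-hand
sides of \eqref{eq:rQ} and \eqref{eq:rM} are at most $r\sqrt{|J|}$, so $r_Q=0$
and $r_M\leqslant a:=\gamma_M^{-1}\sqrt{2/N}$.

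Choose $r(\cdot)$ equal to $a$ on $(0,2a]$ and increasing afterwards, with
$r(3a)=2/\eps$. The radius $2a$ solves the sparsity equation, as no $h$ has
$|h|=2a$ and $|h|\leqslant a$. Taking it for $\rho^*$ gives $K^*=192$,
$\rho_K=3a$ and $\lambda=64/(3a\eps)>4$. Since $|Y_i|\leqslant2$, we have
$T_{K,\lambda}(g,0)\leqslant(4-\lambda)|g|$ and
$T_{K,\lambda}(0,f)\geqslant(\lambda-4)|f|$ for all $f$ and $g$. Hence
$\hat f_{K,\lambda}=0$ for every sample, and its error $1$ exceeds $2\rho_K=6a$
when $K$ is large.

\end{document}
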